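# Integrability in the Complex Plane: A Terminating Painlevé Test for Arbitrary Rational Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The Painlevé test starts by asking for all the leading-order behaviours at a movable singularity, and for a general system the existing procedures cannot guarantee to find them. We show that a verdict covering all of them can nevertheless be computed. For rational systems of ordinary differential equations with algebraic coefficients, in any number of variables, we give an algorithm which always halts. Either it shows that the system lacks the Painlevé property, or it bounds the orders of all movable poles. In the latter case it also certifies that every non-oscillating solution, every transseries solution and every Fuchsian psi-series solution, with arbitrary complex exponents and logarithms, is a convergent Laurent series whose variational equation has only meromorphic solutions. For polynomial towers of linear systems and scalar equations the test is also sufficient, so that the Painlevé property itself is decidable. Some open problems are discussed.

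## 1 Introduction

Singularity structure analysis has long been the first method one tries on a nonlinear system suspected of being integrable. One expands the solutions about a movable singular point in the complex time plane and checks that nothing worse than a pole occurs. In his survey of nonlinear physics, Lakshmanan [1997, Sec. 5.1] asked whether integrable systems can be isolated algorithmically. He pointed to this approach as offering such a possibility, while regarding its status as unsatisfactory.

A basic defect lies in the very first step. How does one know that all the singular behaviours have been found? When the dominant terms cancel, how far must one expand before the exponent is fixed? Can the orders of the poles be arbitrarily large? Can a logarithm lie beyond the last order examined? Recent accounts still warn that singularities may be missed and that the series may diverge [Dunajski, 2026].

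In this article we construct a test for ordinary differential equations which needs no list of balances, no homogeneity and no cut-off supplied by the user. The main observation is that the growth exponents of the non-oscillating solutions form a semialgebraic set. If they are all integers, there are only finitely many of them. A bound on them then reduces the whole question to an expansion of explicitly bounded length.

We begin with the earlier methods and their limitations in Sec. 2. The results and the tools are stated in Sec. 3, and the test is described and justified in Sec. 4. Applications follow in Sec. 5, and the remaining problems are taken up in Sec. 6.

## 2 Earlier Methods and their Limitations

### 2.1 Kovalevskaya's method and the three-step test

The method of Kovalevskaya [1889] was put into its present form by Ablowitz, Ramani & Segur [1980] and extended to partial differential equations by Weiss, Tabor & Carnevale [1983]. One determines the leading orders, then the resonances, and finally the compatibility conditions.

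Much is known about a given balance. Its convergence and regularization have been studied under Fuchsian or quasi-homogeneity hypotheses (see for example Hu & Yan [2013], Gontsov & Goryuchkina [2015], Chiba [2026]). Finding all the balances is another matter. Baldwin & Hereman [2006] note that their omission is a common source of wrong results. When exponents remain undetermined, their own program relies on user-supplied or default ranges.

### 2.2 Painlevé's α-method and the perturbative tests

Painlevé [1900] introduced a small parameter by rescaling and examined the limiting equation. Conte, Fordy & Pickering [1993] treated negative resonances by perturbing a Laurent series, and Musette & Conte [1995] treated non-Fuchsian families. A synthesis is given by Conte [1999]. Each of these methods starts from a scaling or a family which has first to be found.

### 2.3 The obstruction of Denef and Lipshitz

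Diophantine equations can be encoded in the exponents of series solutions [Denef & Lipshitz, 1984; see also Grigoriev & Singer, 1991]. In our setting the device reads

$$\dot u=-u^2,\qquad \dot y_j=\alpha_j u y_j\quad(j=1,\dots,q),\qquad \dot y_0=\Pi(\alpha)u, \tag{1}$$

where $\Pi$ is a polynomial with integer coefficients. For $u=1/(t-t_0)$ one has $y_j=c_j(t-t_0)^{\alpha_j}$ and $y_0=\Pi(\alpha)\log(t-t_0)+c_0$. So all solutions are meromorphic exactly when $\alpha$ is an integer zero of $\Pi$. The existence of such a zero is undecidable [Matiyasevich, 1970], and two limitations follow.

1. No algorithm can tell whether a family with parameters contains a member with the Painlevé property.

2. No algorithm can tell whether a single system has a Laurent solution with prescribed components nonzero. To see this, regard the $\alpha_j$ as unknowns with $\dot\alpha_j=0$ and prescribe $u,y_1,\dots,y_q\neq0$.

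A general algorithm must therefore treat one system at a time, and it cannot begin by finding out which Laurent solutions exist.

## 3 The Painlevé Property and the Main Results

### 3.1 The setting

Let us consider a system

$$\dot x=f(t,x)=\frac{P(t,x)}{Q(t,x)},\qquad x\in\mathbb C^n. \tag{2}$$

Here $Q\ne0$ and the components of $P$ are polynomials with algebraic coefficients, of degree at most $d$ in $x$, where $d\ge1$. A finite set $\Sigma$ of algebraic numbers, the fixed singularities, is part of the input and may be empty. Throughout, $t_0\in\mathbb C\setminus\Sigma$ and $s=t-t_0$, and $Q(t,x)$ is required not to vanish identically on a solution.

We say that (2) has the **P-property** if every local holomorphic solution continues meromorphically along every path in $\mathbb C\setminus\Sigma$. The variational equation along a solution is

$$\dot y=Jy,\qquad J=\frac{\partial f}{\partial x}(t,x). \tag{3}$$

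Eqs. (2) and (3) together form the **tangent system** $\dot z=g(t,z)$, $z=(x,y)$. It is again of the form (2), with denominator $Q^2$. A substitution $y=Gw$ changes (3) into $\dot w=B_Gw$, where

$$B_G=G^{-1}(JG-\dot G). \tag{4}$$

### 3.2 Three kinds of singular solutions

**(i) Tame solutions.** A Hardy field $H$ is a field of germs of real functions at $\xi=+\infty$ which is closed under $'=d/d\xi$. Its members are eventually monotone, and it is contained in a maximal Hardy field. Put $K=H[i]$.

A *tame solution* at $t_0$ is a pair $s\in K$, $x\in K^n$, for some $H$, with $s\ne0$ and $s\to0$, which satisfies (2) with $t=t_0+s$ and $\dot x=x'/s'$. It is an actual solution, followed along a path to $t_0$ on which it does not oscillate. Algebraic and logarithmic branch points and essential singularities such as $e^{1/s}$ are included.

We say that (2) has the **tame P-property** if every tame solution is meromorphic at $t_0$, and so is every solution of its variational equation.

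**(ii) Transseries solutions.** These are the formal solutions in $\mathbb T[i]$, with $s=\omega/\xi$ and $\omega\in\mathbb C\setminus\{0\}$. Here $\mathbb T$ is the field of logarithmic-exponential transseries in $\xi$. They may diverge and may contain iterated logarithms and exponentials.

**(iii) Psi-series solutions.** Order $\mathbb C$ by real part first and imaginary part second. A *psi-series* is a formal sum

$$\sum_{\gamma}a_\gamma(\ell)\,s^\gamma,\qquad \ell=\log(1/s), \tag{5}$$

over a well-ordered set of complex exponents, each $a_\gamma$ being a formal Puiseux series in $1/\ell$ (a polynomial in $\ell$, for instance). These sums form a differential field $\Psi$. Those with real exponents are transseries, with $s=1/\xi$.

A solution in $\Psi^n$ is *Fuchsian* if, for some $G\in GL_n(\Psi)$, the matrix $sB_G$ has only exponents $\ge0$.

### 3.3 Statement of the results

**Theorem 1.** *The tame P-property of (2) is decidable. When it holds, the algorithm produces an integer $L$ with the following properties.*

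*(a) Every tame solution and every transseries solution is a convergent Laurent series in $s$.*

*(b) These solutions, and all solutions of their variational equations, have poles of order at most $L$.*

*(c) A Laurent solution is determined by $t_0$ and its terms of order less than $9(d+1)L$.*

**Theorem 2.** *There is an algorithm which halts on every system (2) and either accepts or rejects it. A rejected system does not have the P-property. An accepted system has the tame P-property, and all its Fuchsian psi-series solutions are convergent Laurent series.*

Call a polynomial system a **tower** if its unknowns split into blocks $x^{(0)},\dots,x^{(q)}$ as follows. The equations for each block involve only $t$, that block and the earlier ones. Each block after $x^{(0)}$ either is a single unknown or satisfies equations which are linear, possibly inhomogeneous, in its own unknowns.

**Theorem 3.** *Suppose that the block $x^{(0)}$ of a tower is empty or has the P-property. Then the tower has the P-property if and only if it has the tame P-property. In particular the P-property is decidable for such systems.*

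We do not claim that acceptance implies the P-property for every system. We also give no complexity bound, and the algorithm is not practical as it stands.

### 3.4 Known results used in the proofs

The first three results are due to Aschenbrenner, van den Dries & van der Hoeven, cited below as ADH.

**(R1)** All maximal Hardy fields, all Hardy fields maximal among those consisting of analytic germs, and $\mathbb T$ satisfy the same first-order sentences of ordered differential fields. There is an algorithm deciding these sentences [ADH, 2017, 16.6.3; ADH, 2024, Introduction].

**(R2)** In these fields, a definable set of tuples of real constants is semialgebraic [ADH, 2017, 16.0.2(ii); ADH, 2024, Corollary 4].

**(R3)** If $H$ is maximal, every nonconstant differential polynomial in one unknown over $K$ has a zero in $K$ [ADH, 2024, Corollary 8]. By the cyclic vector theorem, every inhomogeneous linear system over $K$ then has a solution over $K$.

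A sentence may quantify over elements of $K$ and over constants. It may use algebraic numbers, limits, $O(\cdot)$ and Laurent polynomials of a fixed length. Convergence and the integrality of an exponent are not part of this language, so Theorem 1 is not an instance of (R1).

**(R4)** Consider nontrivially valued fields with a derivation $\theta$ such that $v(\theta c)\ge v(c)$ for all $c$. Suppose they are differentially henselian, every value is taken by a constant, the value group is divisible, and the residue field is differentially closed of characteristic zero. Their theory is complete and eliminates quantifiers in the language with sorts for the field, the residue field and the value group [Scanlon, 2000; see Rideau, 2015, Sec. 1.1].

Examples are the Hahn fields $k((\epsilon^\Gamma))$, with $k$ differentially closed, $\Gamma\neq0$ divisible and $\theta$ acting on the coefficients. The Puiseux series over $k$ are another, since the Hensel condition is met by solving one linear differential equation in $k$ at each order. The axioms are recursive, so the elimination can be carried out by searching for a proof.

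**(R5)** Let $E$ be a countably generated differential field of meromorphic functions on a domain. Every finitely generated differential field extension of $E$ embeds over $E$ into the meromorphic functions on a subdomain [Seidenberg, 1958; Pavlov, Pogudin & Razmyslov, 2021, Theorem 1].

**(R6)** Let $\Delta'\subset\Delta$ be discs, $V$ a domain, and $\phi(c,t)$ holomorphic on $V\times\Delta'$. If each $\phi(c,\cdot)$ extends meromorphically to $\Delta$, then $\phi$ extends meromorphically to $V\times\Delta$ [Rothstein, 1950; see Jarnicki & Pflug, 2002]. If $V$ is a disc centred at $0$, it suffices to assume this for $c\ne0$, by Levi's extension theorem for Hartogs figures (see Siu [1974]).

## 4 The Terminating Test

### 4.1 The three steps

Let $H$ be maximal. A **frame** for a tame solution is a matrix $G\in GL_n(K)$ for which $B_G$ is bounded. For a tame solution and a frame put

$$U=1+\|x\|^2+|Q(t,x)|^{-2}+\|G\|^2+\|G^{-1}\|^2,\qquad \rho=|s|^{-2}, \tag{6}$$

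with Euclidean norms. Both lie in $H$, and $\rho'/\rho>0$. The test decides three sentences by (R1). It rejects the system as soon as one of them is false, and otherwise accepts.

**(i) Bounding the orders.** The first sentence is:

> (I) There is a real constant $c$ such that every tame solution has a frame with $U'/U\le c\,\rho'/\rho$.

If it is true, try $c=1,2,\dots$ until a value $c=L$ is found for which it holds. On integration, the corresponding frames satisfy

$$x,\ 1/Q(t,x),\ G,\ G^{-1}=O(s^{-L}). \tag{7}$$

**(ii) A finite expansion.** Put $a=(d+1)L$ and $m=9a$. The second sentence is:

> (II) For every tame solution there are a vector $p$ and a matrix $G$ of Laurent polynomials in $s$, with constant coefficients and powers between $-L$ and $m-1$, such that $x-p=O(s^m)$, $G$ is a frame, and (7) holds.

**(iii) Complex exponents.** This step examines all regular scalings of Painlevé's α-method at once. In a field as in (R4), let $\Phi(r)$ be the following statement about an element $r$ of the residue field. There exist $t_0$, $s\ne0$, $z=(x,y)$ and an invertible $2n\times2n$ matrix $G$ such that

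$$\theta t_0=0,\qquad v(t_0)\ge0,\qquad v(t_0-c)=0\ \ (c\in\Sigma),\qquad \theta s=s,\qquad v(s)>0, \tag{8a}$$

$$Q(t_0+s,x)\ne0,\qquad \theta z=s\,g(t_0+s,z), \tag{8b}$$

$$G^{-1}\big(s\,g_z(t_0+s,z)\,G-\theta G\big)\ \text{ has entries of valuation}\ \ge0, \tag{8c}$$

and $r$ is the residue of $\theta z_j/z_j$ for some nonzero component $z_j$.

Eliminate the quantifiers, treating the coefficients of the system and the points of $\Sigma$ as variables, and then substitute their values. This gives an equivalent Boolean combination $\Phi_0(r)$ of differential polynomial equations with algebraic coefficients. The third sentence is:

> (III) If $r\in K$ satisfies $\Phi_0$ with $\theta=-d/d\xi$ and has a finite limit, then that limit is real.

### 4.2 Two facts about tame paths

**(a)** If $B$ is bounded along a tame path, every fundamental matrix of $\dot w=Bw$ is bounded together with its inverse. In particular, only the zero solution tends to zero.

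Indeed, $\operatorname{Re}s$ and $\operatorname{Im}s$ are eventually monotone. The path therefore has finite length, and Gronwall's inequality applies.

**(b)** If $u\in K$ and $u=O(s^m)$ with $m\ge1$, then $\dot u=O(s^{m-1})$.

To see this, let $\sigma\in H$ be the larger of $|\operatorname{Re}s|$ and $|\operatorname{Im}s|$, so that $\sigma\asymp|s|$ and $|\sigma'|\le|s'|$. Apply l'Hôpital's rule to $\operatorname{Re}u/\sigma^m$ and $\operatorname{Im}u/\sigma^m$. The quotients of derivatives have limits because they lie in $H$, and these limits must be finite.

For elements of $K$, statement (b) and the second assertion of (a) are first-order. By (R1) they hold in $\mathbb T[i]$ as well.

### 4.3 A finite expansion certifies a pole

The following is a Fuchsian reduction of the classical Briot–Bouquet kind. What we need from it is that the length $m$ depends only on $d$ and $L$.

**Lemma 1.** *Let $x$ be a tame or transseries solution admitting $p$ and $G$ as in (II). Then $x$ is a convergent Laurent series, and it is the only Laurent solution with $x-p=O(s^m)$. Eq. (3) has a fundamental matrix $GW$, with $W$ holomorphic and invertible at $s=0$.*

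*Proof.* Since $p=O(s^{-L})$ and $a-(d-1)L=2L$, we have

$$Q(t,p+s^au)-Q(t,p)\in s^{2L}\,\mathbb C[s,u],\qquad P(t,p+s^au)\in s^{-dL}\,\mathbb C[s,u]^n.$$

Taking $u=s^{-a}(x-p)$ and using (7), we see that $Q(t,p)$ has order at most $L$ at $s=0$. Hence $Q(t,p+s^au)/Q(t,p)$ is holomorphic and nonzero at $(s,u)=(0,0)$. It follows that

$$F(s,u)=s^af(t,p+s^au) \tag{9}$$

is a rational function holomorphic there. Write $J_p=f_x(t,p)$. From (9),

$$f(t,x)-f(t,p)=O(s^{m-2a}),\qquad J-J_p=O(s^{m-3a}). \tag{10}$$

Let $N(s,u)=F(s,u)-F(s,0)-F_u(s,0)u$. The substitution

$$x=p+s^{6a}Gw \tag{11}$$

changes (2) into

$$\dot w=-\frac{6a}{s}\,w+h(s,w), \tag{12}$$

where

$$h=s^{-6a}G^{-1}\big(f(t,p)-\dot p\big)+G^{-1}(J_pG-\dot G)\,w+s^{-7a}G^{-1}N(s,s^{5a}Gw). \tag{13}$$

We check that each term of (13) is holomorphic at the origin. Note that $G^{\pm1}=O(s^{-a})$, and that a rational function of $s$ which is bounded along the path is holomorphic at $0$.

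- By (10) and fact (b), $f(t,p)-\dot p=f(t,p)-f(t,x)+(\dot x-\dot p)=O(s^{7a})$. So the first term is bounded.
- The matrix in the second term differs from the bounded matrix $B_G$ by $O(s^{4a})$.
- The function $N$ vanishes to second order in $u$, and $s^{5a}G=O(s^{4a})$. So the third term carries a power of $s$ at least $-7a-a+8a=0$.

The integral equation

$$w_0(s)=s\int_0^1\lambda^{6a}\,h\big(\lambda s,w_0(\lambda s)\big)\,d\lambda$$

is a contraction on a small disc. It gives a holomorphic solution $w_0$ of (12) with $w_0(0)=0$.

The $w$ defined by our solution in (11) is $O(s^{2a})$, so it too tends to zero. Hence $h(s,w)-h(s,w_0)=B(w-w_0)$ with $B$ bounded. The vector $e=s^{6a}(w-w_0)$ satisfies $\dot e=Be$ and tends to zero, so $e=0$ by fact (a). Thus $x=p+s^{6a}Gw_0$ is a convergent Laurent series. The same argument applies to any Laurent solution with $x-p=O(s^m)$.

Finally, $B_G$ is now meromorphic and bounded along the path. It is therefore holomorphic at $0$, and $\dot W=B_GW$ has a holomorphic invertible solution. ∎

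### 4.4 The bound on the orders: proof of Theorem 1

We show that the tame P-property holds exactly when (I) and (II) are true.

Suppose both are true. By (R1), sentence (II) holds in every maximal Hardy field and in $\mathbb T$. Lemma 1 then gives the tame P-property and assertions (a)–(c).

Conversely, suppose the tame P-property holds. Let $x$ be a tame solution and $Y$ a meromorphic fundamental matrix of (3). If $G$ is a truncation of the Laurent series of $Y$, then

$$B_G=G^{-1}\big(J(G-Y)-(\dot G-\dot Y)\big). \tag{14}$$

For a long enough truncation $G$ is invertible and (14) is bounded. Since $G\in GL_n(\mathbb C(s))\subset GL_n(K)$, frames exist.

Now let $G$ be any frame. Then $G^{-1}Y$ is a fundamental matrix of $\dot w=B_Gw$. By fact (a),

$$\|G\|\asymp\|Y\|,\qquad \|G^{-1}\|\asymp\|Y^{-1}\|. \tag{15}$$

As $x$, $1/Q$, $Y$ and $Y^{-1}$ are meromorphic, $U\asymp\rho^{\,j}$ for an integer $j\ge0$. The quotient $(U'/U)/(\rho'/\rho)$ lies in $H$ and so has a limit. By l'Hôpital's rule this limit is $\lim(\log U/\log\rho)=j$.

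Consider the set of all these limits, as $t_0$, the tame solution over $K$ and the frame vary. It is definable, and hence semialgebraic by (R2). **A semialgebraic set of integers is finite.** So (I) holds for every $c$ larger than its greatest element.

For the resulting $L$, eqs. (7) and (15) show that $x$, $1/Q$, $Y$ and $Y^{-1}$ are $O(s^{-L})$. Consequently $J=O(s^{-2a})$. Let $p$ and $G$ consist of the terms of order less than $m$ in $x$ and $Y$. Then $G=Y(I+O(s^{m-L}))$, so that $G^{\pm1}=O(s^{-L})$. Also (14) is $O(s^{m-L-2a})$, which is bounded. Thus (II) holds. ∎

### 4.5 Necessity of the three conditions

**Lemma 2.** *If (2) has the P-property, then so does its tangent system, and (2) has the tame P-property.*

*Proof.* Let $\Delta$ be a disc disjoint from $\Sigma$. By the monodromy theorem, a local solution in $\Delta$ is meromorphic on all of $\Delta$. Choose a point at which it is holomorphic and $Q\ne0$, and let $x(t,c)$ be the solution with nearby initial value $c$ there.

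Each $x(\cdot,c)$ extends meromorphically to $\Delta$, so $x$ is jointly meromorphic by (R6). The matrix $\partial x/\partial c$ is holomorphic near the initial point, so it can be restricted to the given solution. The restriction is a fundamental matrix of (3) meromorphic on $\Delta$.

This gives the P-property of the tangent system. Taking $\Delta$ centred at $t_0$, and the initial point far enough along a tame path, gives the tame P-property. ∎

**Lemma 3.** *If (2) has the P-property, then (III) is true.*

*Proof.* By (R1) we may take $H$ to be maximal among analytic Hardy fields. Let $r\in K$ satisfy $\Phi_0$. Put $\tau=e^{-\xi}$, so that $\theta=\tau\,d/d\tau$. Then $r$ is holomorphic on a bounded connected neighbourhood $V$ of an interval $0<\tau<\tau_0$. We shall show that its limit at $\tau=0$ is an integer.

*The formal family.* Let $E$ be the differential field generated by the algebraic numbers, $\tau$ and $r$ on a small disc in $V\setminus\{0\}$. Let $k$ be a differential closure of $E$. By (R4), $\Phi(r)$ holds in the field of Puiseux series over $k$. After replacing $\epsilon$ by a root, the elements in (8) lie in $k((\epsilon))$.

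By (8a), $t_0$ and $\sigma=s/\tau$ are power series in $\epsilon$ with constant coefficients. Moreover $\sigma\ne0$, $\sigma(0)=0$ and $t_0(0)\notin\Sigma$. Write

$$z_j=\epsilon^\nu\big(\zeta+O(\epsilon)\big),\qquad 0\ne\zeta\in k,\qquad r=\theta\zeta/\zeta. \tag{16}$$

Choose an integer $L'>|\nu|$ such that $z$, $1/Q^2$ and $G^{\pm1}$ are $O(\epsilon^{-L'})$. Put $b=(d'+1)L'$, where $d'\geq1$ bounds the degrees of the tangent system. Denote truncations in $\epsilon$ by a tilde, and put $\tilde s=\tilde\sigma\tau$ and $\tilde t=\tilde t_0+\tilde s$. Long truncations obey the same bounds. As for (9), the rational function $\epsilon^b\tilde s\,g(\tilde t,\tilde z+\epsilon^bu)$ is then regular at $\epsilon=u=0$.

Substitute $Z=\tilde z+\epsilon^{6b}\tilde Gw$ in the equation $\theta Z=\tilde s\,g(\tilde t,Z)$. This gives

$$\theta w=\epsilon^{-6b}\tilde G^{-1}\big(\tilde s\,g(\tilde t,\tilde z)-\theta\tilde z\big)+\tilde G^{-1}\big(\tilde s\,g_z(\tilde t,\tilde z)\tilde G-\theta\tilde G\big)w+\cdots. \tag{17}$$

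The omitted nonlinear terms are regular at $\epsilon=w=0$, by the same count as for the third term of (13). As the truncations are lengthened, the first term tends $\epsilon$-adically to zero by (8b), and the matrix in the second tends to that in (8c). We may therefore fix truncations, long enough to contain the leading terms of $z_j$ and $\sigma$, for which the right side of (17) is a rational function regular at $\epsilon=w=0$.

*The analytic family.* The finitely many coefficients of these truncations generate a differential extension of $E$. By (R5), applied in the variable $\log\tau$, we may regard them as meromorphic functions on a subdomain of $V$. The constants become complex numbers. We still have $\tilde t_0(0)\notin\Sigma$, since the embedding is injective and fixes the algebraic numbers.

Choose $\tau_1$ away from the zeros and poles of the finitely many nonzero coefficient functions occurring, and solve (17) with $w(\tau_1)=0$. The solution is holomorphic in $(\epsilon,\tau)$ near $(0,\tau_1)$. Since $5b>\nu$, so is

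$$\phi(\epsilon,\tau)=\epsilon^{-\nu}Z_j,\qquad\text{and}\qquad\phi(0,\tau)=\zeta(\tau).$$

For small $\epsilon\ne0$, the function $Z$ is a solution of the tangent system, with $Q\ne0$, in the variable $t=\tilde t_0(\epsilon)+\tilde\sigma(\epsilon)\tau$.

*The limit.* Let $\Delta$ be a disc in the $\tau$-plane centred at $0$ and containing $V$. For small $\epsilon$ its image in the $t$-plane avoids $\Sigma$. By Lemma 2, $\phi(\epsilon,\cdot)$ extends meromorphically to $\Delta$ for all small $\epsilon\ne0$. By (R6), $\phi$ is jointly meromorphic, also across $\epsilon=0$. As it is holomorphic near $(0,\tau_1)$, its restriction $\zeta$ is meromorphic on $\Delta$.

The identity $r=\tau\zeta_\tau/\zeta$ now holds throughout $V$. Hence $r$ tends to the order of $\zeta$ at $0$, which is an integer. ∎

### 4.6 Complex exponents: proof of Theorem 2

The algorithm halts by (R1) and (R4). If the system has the P-property, it satisfies (I) and (II) by Lemma 2 and Sec. 4.4, and (III) by Lemma 3. So a rejected system does not have the P-property.

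Let the system be accepted. It has the tame P-property by Sec. 4.4. Let $x$ be a Fuchsian psi-series solution, with matrix $G_0$ as in the definition. If all the exponents of $x$ are real, then $x$ is a transseries and Theorem 1 applies. We show that a non-real exponent contradicts (III).

On $\Psi$ put $\theta=s\,d/ds$, and define

$$D\sum a_\gamma s^\gamma=\sum(\operatorname{Im}\gamma)\,a_\gamma s^\gamma. \tag{18}$$

This is a derivation which commutes with $\theta$ and annihilates $s$ and the constants. Hence $y=Dx$ solves (3). If $x$ has a non-real exponent, some component $y_j$ is nonzero, and its leading term is $A(\ell)s^\lambda$ with $\lambda\notin\mathbb R$.

The vector $z=(x,y)$ solves the tangent system. The matrix $g_z$ is block lower triangular, with both diagonal blocks equal to $J$. Therefore $G=\operatorname{diag}(G_0,s^{-q}G_0)$ satisfies (8c) for a large integer $q$, the valuation being the least exponent.

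Let $k$ be a differentially closed field containing $(\Psi,\theta)$. Map $\Psi$ into $k((\epsilon^{\mathbb C}))$ by

$$\sum a_\gamma s^\gamma\longmapsto\sum\,(a_\gamma s^\gamma)\,\epsilon^\gamma, \tag{19}$$

where each bracket is regarded as a coefficient in $k$. This map preserves the field operations, $\theta$ and the valuation. The images of $t_0,s,z,G$ satisfy (8), and the residue of $\theta y_j/y_j$ is

$$r=\lambda-\frac1A\frac{dA}{d\ell}. \tag{20}$$

So $\Phi_0(r)$ holds in $k$. Being free of quantifiers, it holds in the subfield of Puiseux series in $1/\ell$, where $\theta=-d/d\ell$. On renaming $\ell$ as $\xi$, it holds in $\mathbb T[i]$. But $r$ has the non-real limit $\lambda$. By (R1) this contradicts (III). ∎

## 5 Some Applications

### 5.1 Examples

The following explicitly solvable systems show the role of each step.

**1) Cancelling dominant terms.** For an integer $q\ge2$ consider

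$$\dot u=-u^2,\qquad \dot y_1=\dot y_2=u^q(y_1-y_2)+\beta uy_2. \tag{21}$$

With $u=1/s$ and $y_j\sim c_js^{\gamma}$, the most singular terms require only $c_1=c_2$ and leave $\gamma$ undetermined. In fact $y_1-y_2=c$ and

$$y_2=c's^\beta+\frac{c\,s^{1-q}}{1-q-\beta},$$

with a logarithm when $\beta=1-q$. The P-property holds exactly for the integers $\beta\ne1-q$. The pole order $-\beta$ shows that $L$ cannot be bounded in terms of $n$ and $d$ alone.

For $\beta=1-q$ the system is rejected at step (ii). If $\beta$ is made an unknown with $\dot\beta=0$, the orders are unbounded and it is rejected at step (i).

**2) An essential singularity.** The system $\dot u=-u^2$, $\dot y=u^2y$ has the solutions $u=1/s$, $y=ce^{-1/s}$. They outgrow every power along the negative real $s$-axis, and the system is rejected at step (i).

**3) An oscillating singularity.** Painlevé's example $(1+y^2)\ddot y=(2y-1)\dot y^2$ has the general solution $y=\tan\log(c_1t+c_2)$. At the zero of $c_1t+c_2$ it has no limit along any tame path, and elsewhere it is meromorphic together with its variations. So steps (i) and (ii) are passed.

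However, $y=i(1-s^{2i})/(1+s^{2i})$ is a psi-series solution. It is Fuchsian, because $\dot y$ and $s\dot y$ are independent solutions of the variational equation in $\Psi$. The equation is therefore rejected at step (iii).

### 5.2 The classical and perturbative tests

Consider a classical balance $x_j\sim c_js^{p_j}$, whose dominant part is quasi-homogeneous and contains the derivatives. It extends to a psi-series solution, with logarithms wherever a compatibility condition fails. The matrix $G=\operatorname{diag}(s^{p_j})$ shows that this solution is Fuchsian.

For an accepted system, therefore, every such balance has integer leading orders and satisfies all its compatibility conditions. Its resonances, negative ones included, are integers, because the solutions of (3) are meromorphic.

The number of arbitrary constants can also be computed. By Theorem 1(c) and (R2), the Laurent solutions with a pole are parametrized by a definable semialgebraic set of points $t_0$ and truncations. Its dimension is found by deciding which of its coordinate projections have interior points.

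Finally, by Lemma 2 the test may be applied to the $q$-th iterated tangent system. The perturbations of a Laurent solution through order $q$ give a solution of that system. By variation of constants they are polynomials in $\log s$ with meromorphic coefficients, and hence tame. Acceptance thus verifies the perturbative no-logarithm conditions through any prescribed order, for all Laurent solutions simultaneously.

### 5.3 Towers: proof of Theorem 3

One direction is Lemma 2. Suppose that the tower has the tame P-property.

By (R3), a tame solution of an initial segment of blocks extends to a tame solution of the whole tower. Every variation of the segment is also the projection of a variation of the tower. So each initial segment has the tame P-property.

The real and imaginary parts of the convergent Puiseux series in $s=1/\xi$ lie, together with $\log\xi$, in one Hardy field. Fix a maximal $H$ containing it. Any solution formed rationally from such series and $\log s$ is then tame.

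We add one block at a time. Assume that the earlier blocks have the P-property, and fix a solution of them, meromorphic on a disc $\Delta$ disjoint from $\Sigma$. It suffices to show that each $t_0\in\Delta$ has a neighbourhood on which all local solutions of the next block extend meromorphically. By (R3) that block has a solution $y_0$ over $K$, and $y_0$ is meromorphic at $t_0$.

If the block is linear, its homogeneous solutions are variations in which the earlier blocks are held fixed. They are meromorphic at $t_0$, and the claim follows.

Otherwise the block is $\dot y=\sum_{j\le e}c_j(t)y^j$, with $c_j$ meromorphic on $\Delta$. Suppose $e\ge3$ and $c_e\not\equiv0$. At a point where all $c_j$ are holomorphic and $c_e\ne0$, put $u=1/y$, so that

$$\frac{dt}{du}=-\frac{u^{e-2}}{c_e+c_{e-1}u+\dots+c_0u^e}.$$

Solving from $u=0$ and inverting gives a convergent Puiseux solution $y\sim\text{const}\cdot s^{-1/(e-1)}$. This is tame and branched, which is impossible.

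So we may take $e=2$, allowing $c_2=0$. The variational equation $\dot\mu=(c_1+2c_2y_0)\mu$ has a nonzero solution meromorphic at $t_0$. The solutions of the block other than $y_0$ are

$$y=y_0+\frac{\mu}{\kappa-\int c_2\mu\,dt},\qquad \kappa\in\mathbb C. \tag{22}$$

The integral is a meromorphic function plus a multiple of $\log s$. Hence (22) is tame, and so meromorphic, and the logarithm is absent. All these solutions are then meromorphic on a common neighbourhood of $t_0$. ∎

The first block may, for instance, be a Painlevé equation in polynomial form. The theorem then decides the P-property of any linear system whose coefficients are polynomials in its solutions.

## 6 Conclusions and Outlook

We have seen that a Painlevé test covering all the classical balances, and all non-oscillating singularities besides, can be made a terminating algorithm for rational ordinary differential equations. This is so even though the existence of Laurent solutions with prescribed nonzero components is undecidable. If there are poles of unbounded order, the system must also have a singularity which violates the P-property. If the orders are bounded, a finite expansion settles the matter. By Sec. 2.3, the corresponding problem of isolating the good members of a family has no algorithmic solution.

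Several questions remain open.

1. Is the P-property itself decidable? The test is not designed to detect natural boundaries, or oscillating singularities other than Fuchsian psi-series. Nor does it examine perturbations of all orders at once.

2. Is a non-Fuchsian psi-series solution with non-real exponents always incompatible with the P-property?

3. Can $L$ be bounded explicitly in terms of $n$, the degrees and the heights of the coefficients, so as to give a usable program?

4. Is there a terminating version of the Weiss–Tabor–Carnevale test? Our proof would require analogues of (R1) and (R2) for several derivations.
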